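\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Valuative bounds on differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a differential operator of order $r$ on a log canonical variety $X$. We show that $v(Pf) \geq v(f) - rA_{X}(v)$ for every function $f$ and every valuation $v$, where $A_{X}$ is the log discrepancy. This answers a question of D.~Kim, who proved the inequality for Koll\'ar components of klt singularities. We deduce a lemma on logarithmic derivatives for klt varieties. The same method shows that jet differentials on log canonical pairs extend with logarithmic poles.
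\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a function on a smooth complex variety. Differentiating $r$ times lowers the order of vanishing of $f$ along a hypersurface by at most $r$. More generally, it lowers the value of any valuation $v$ by at most $r$ times the log discrepancy of $v$. The reason is that every differential operator is locally a polynomial in vector fields, and the poles of a vector field on a birational model are bounded by the Jacobian determinant.

On a singular variety $X$ this argument breaks down, since the operators need not be generated by vector fields. On the cone over a plane cubic they do not even form a finitely generated algebra \cite{bgg72}. For cones, the operators that lower degrees are governed by the positivity of the tangent bundle of the base (\cite{hsiao15}, \cite{mallory21}). In studying whether the property of having klt type is constructible, Kim \cite{kim26} found a bound that needs no grading. His Lemma 2.5 states that if $x \in X$ is a klt singularity, $S$ is a Koll\'ar component over $x$, and $P$ has order $r$, then
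\begin{equation*}
\ord_{S}(Pf) \geq \ord_{S}(f) - rA_{X}(S).
\end{equation*}
The proof uses the log Fano structure of $S$. Koll\'ar components are very special valuations: over a smooth surface point they are just the weighted blow-ups. Kim raised the following question.

\begin{ques}[\cite{kim26}, Remark 2.6] \label{kimquestion}
Does the same inequality hold for every valuation over a klt singularity?
\end{ques}

We answer it affirmatively. We also allow log canonical singularities and a reduced boundary $B$. Logarithmic operators on $(X,B)$ are defined in Section \ref{operatorsection}; when $B=0$ they include all differential operators on $X$.

\begin{thrm} \label{maintheorem}
Let $(X,B)$ be a log canonical pair with $B$ reduced and let $P$ be a logarithmic differential operator on $(X,B)$ of order at most $r$, where $r \geq 1$. Then
\begin{equation*}
v(Pf) \geq v(f) - rA_{X,B}(v)
\end{equation*}
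for every non-zero rational function $f$ and every real valuation $v$ with center on $X$.
\end{thrm}

The coefficient $r$ is optimal (Example \ref{sharpexample}). So is the hypothesis on the singularities, since for the identity operator the inequality says that $A_{X,B} \geq 0$.

There is also a version for varieties that are not $\mathbb{Q}$-Gorenstein. Recall that $X$ has klt type if $(X,\Delta)$ is klt for some effective $\mathbb{Q}$-divisor $\Delta$.

\begin{cor} \label{klttype}
Let $X$ have klt type and let $A_{X}$ be the log discrepancy of de Fernex and Hacon. If $P$ is a differential operator on $X$ of order at most $r$, where $r \geq 1$, then $v(Pf) \geq v(f) - rA_{X}(v)$ for every $f$ and $v$ as above.
\end{cor}

A log canonical threshold can be computed by a Koll\'ar component, but membership in a multiplier ideal must in general be tested on other divisors. Thus Theorem \ref{maintheorem} gives new information about multiplier ideals. If $\omega$ is a local generator of $\mathcal{O}_{X}(mK_{X})$, we call $|\omega \wedge \overline{\omega}|^{1/m}$ an adapted measure on $X$.

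\begin{cor} \label{multipliercor}
Let $X$ be an affine klt variety and let $P$ be a differential operator on $X$ of order at most $r$, where $r \geq 1$.
\begin{enumerate}
\item For every non-zero rational function $f$ and every $0<c<1/r$, the function $|Pf/f|^{2c}$ is locally integrable for an adapted measure.
\item For every non-zero ideal $\mathfrak{a}$ and every $0<c<1/r$ we have $P(\mathfrak{a}) \subset \mathcal{J}(\mathfrak{a}^{c})$.
\item For every non-zero ideal $\mathfrak{a}$ and every $c>0$ we have $P(\mathcal{J}(\mathfrak{a}^{c})) \subset \mathcal{J}(\mathfrak{a}^{c/(r+1)})$.
\end{enumerate}
\end{cor}

\subsection{Jet Differentials}

By \cite{gkkp11}, logarithmic $p$-forms on the log smooth locus of a log canonical pair extend to logarithmic forms on a resolution. Our argument gives the analogous statement for the jet differentials of Green and Griffiths.

\begin{thrm} \label{jettheorem}
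Let $(X,B)$ be a log canonical pair with $B$ reduced. Let $\pi: W \to X$ be a log resolution and let $B_{W}$ be the sum of the strict transform of $B$ and the reduced exceptional divisor. Every logarithmic jet differential on the log smooth locus of $(X,B)$ extends to a logarithmic jet differential on $(W,B_{W})$.
\end{thrm}

\subsection{Outline}

Twist the sheaf of logarithmic operators of order at most $r$ by $r(K_{X}+B)$. The result is an iterated extension of summands of tensor powers of $\Omega^{1}_{X}(\log B)$. Theorem \ref{maintheorem} says that sections of this twisted sheaf acquire no poles on a resolution. In this form the statement can be checked one exceptional divisor at a time.

An arbitrary divisor over $X$ has no log Fano structure. However, when we run the minimal model program over $X$, each exceptional divisor either survives to a crepant dlt model or is contracted at some step. In the first case its fibers are log Calabi--Yau, and in the second they are log Fano at the moment of contraction. In Section \ref{covariantsection} we use a theorem of Campana and P\u aun to bound the degree of a section along such fibers. In Section \ref{extensionsection} we apply this bound to the steps of the program in reverse order.

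\begin{rmk}
Extending sections by following a minimal model program backwards is the strategy of \cite{gkkp11}, where it is applied to $p$-forms. Bounding the pole of an operator by a slope estimate for its symbol is the method of \cite{kim26}, where it is adapted from an argument of Xu and Zhuang.
\end{rmk}

\section{Background} \label{backgroundsection}

Varieties are quasi-projective over $\mathbb{C}$, resolutions are projective, and $X$ is normal of dimension $n$. We use the terminology of \cite{km98}. If $B$ is a reduced divisor on $X$, the log smooth locus of $(X,B)$ is the largest open set on which $X$ is smooth and $B$ has simple normal crossings. Its complement has codimension at least $2$.

\subsection{Valuations}

Let $\Val(X)$ be the set of real valuations of $\mathbb{C}(X)$ that are trivial on $\mathbb{C}$ and have a center on $X$. Suppose that $K_{X}+B$ is $\mathbb{Q}$-Cartier and let $\pi: W \to X$ be a log resolution. The log discrepancy of $v \in \Val(X)$ is
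\begin{equation*}
A_{X,B}(v) = A_{W}(v) + v(K_{W} - \pi^{*}(K_{X}+B)),
\end{equation*}
where $A_{W}$ is defined in \cite{jm12}. It may be infinite, and it does not depend on $W$; see \cite{bdffu15}. We write $A_{X,B}(E)$ for $A_{X,B}(\ord_{E})$.

Let $\sum E_{i}$ be a simple normal crossing divisor on $W$ containing the exceptional divisors and the strict transform of $B$. By construction $A_{W}(v) \geq \sum v(E_{i})$. Therefore
\begin{equation} \label{retraction}
A_{X,B}(v) \geq \sum_{i} v(E_{i}) A_{X,B}(E_{i}).
\end{equation}

\subsection{Logarithmic Operators} \label{operatorsection}

Let $(U,B)$ be a log smooth pair with $B$ reduced. We denote by $\mathcal{D}^{r}_{U}(\log B)$ the left $\mathcal{O}_{U}$-module spanned by products of at most $r$ vector fields tangent to $B$. It is locally free. The filtration by order has graded pieces $\Sym^{j}T_{U}(-\log B)$ for $0 \leq j \leq r$.

A logarithmic differential operator on $(X,B)$ of order at most $r$ is a section of $\mathcal{D}^{r}(\log B)$ over the log smooth locus. Such an operator $P$ acts on $\mathbb{C}(X)$. A vector field lowers the order along a prime divisor $\Gamma$ by at most $1$, and does not lower it if it is tangent to $\Gamma$. Hence
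\begin{equation} \label{codimone}
\ord_{\Gamma}(Pf) \geq
\begin{cases}
\ord_{\Gamma}(f) & \textrm{if } \Gamma \subset B, \\
\ord_{\Gamma}(f) - r & \textrm{if } \Gamma \not\subset B.
\end{cases}
\end{equation}
This only requires $P$ to be a section of $\mathcal{D}^{r}(\log B)$ near the generic point of $\Gamma$.

\subsection{Adjunction}

We need the standard description of a dlt pair in codimension $2$; see \cite{k92} Chapter 16 and \cite{kollar13} Sections 3.3 and 4.2.

\begin{lem} \label{adjunction}
Let $(Y,B)$ be a dlt pair with $B$ reduced and let $E$ be a component of $B$. Then $E$ is normal and $(K_{Y}+B)|_{E} = K_{E} + \Theta$, where $\Theta$ is the different and $(E,\Theta)$ is log canonical. At a general point of any prime divisor $\Gamma \subset E$ one of the following holds.
\begin{enumerate}
\item The pair $(Y,B)$ is log smooth, $\Gamma$ lies on exactly two components of $B$, and $\mult_{\Gamma}\Theta = 1$.
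\item We have $B=E$ and $\mult_{\Gamma}\Theta = 1 - 1/k$ for some $k \geq 1$. Locally analytically there is a cyclic cover $q: \widetilde{Y} \to Y$ of degree $k$, \'etale away from $\Gamma$, such that $\widetilde{Y}$ and $\widetilde{E} = q^{-1}(E)$ are smooth and $\widetilde{E} \to E$ ramifies to order $k$ along $\Gamma$.
\end{enumerate}
\end{lem}

\subsection{Orbifold Cotangent Bundles}

Let $V$ be a smooth projective variety and let $\Lambda$ be a $\mathbb{Q}$-divisor with simple normal crossing support and coefficients in $[0,1]$. On a suitable Kawamata cover $\rho: \widetilde{V} \to V$, for which $\widetilde{V}$ is smooth and $\rho^{*}\Lambda$ is integral, \cite{cp19} constructs a vector bundle $\rho^{*}\Omega^{1}(V,\Lambda)$. It agrees generically with $\rho^{*}\Omega^{1}_{V}$ and has determinant $\rho^{*}(K_{V}+\Lambda)$.

In codimension $1$ it is described as follows. Let $\Gamma \subset V$ be any prime divisor and let $\lambda = \mult_{\Gamma}\Lambda$. Near a general point of $\Gamma$ choose analytic coordinates $t,z_{2},z_{3},\ldots$ such that $\Gamma = \{t=0\}$ and $\rho$ is given by $t = w^{e}$. Then the bundle has the basis
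\begin{equation} \label{orbifoldbasis}
w^{e(1-\lambda)} \frac{dw}{w}, \; dz_{2}, \; dz_{3}, \; \ldots
\end{equation}

A curve class is movable if it is non-negative on every effective divisor (see \cite{bdpp13}).

\begin{thrm}[\cite{cp19}, Theorem 1.3] \label{cptheorem}
Suppose that $K_{V}+\Lambda$ is pseudo-effective. If $\mathcal{Q}$ is a quotient of a tensor power of $\rho^{*}\Omega^{1}(V,\Lambda)$ and $\gamma$ is a movable class on $V$, then $c_{1}(\mathcal{Q}) \cdot \rho^{*}\gamma \geq 0$.
\end{thrm}

\subsection{Test Curves}

Let $g: E \to Z$ be a projective morphism to an affine variety with $d = \dim E - \dim g(E) > 0$. Fix an embedding $E \subset \mathbb{P}^{N} \times Z$. A \emph{test curve} on $E$ is the intersection of a general fiber of $E \to g(E)$ with $d-1$ general hyperplanes. It is a projective curve, possibly disconnected. Its degree against a $\mathbb{Q}$-Cartier divisor does not depend on the general choices. A test curve can be chosen to avoid any given closed subset of codimension $2$ and to meet any given divisor properly. When $E$ lies in a variety $Y$ projective over $Z$, we use an embedding of $Y$.

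We use the following form of the negativity lemma.

\begin{lem} \label{negativity}
Let $g: Y \to Z$ be a projective birational morphism of normal varieties with $Z$ affine. Let $N \neq 0$ be an effective $g$-exceptional $\mathbb{Q}$-Cartier divisor. Then some component of $N$ has a test curve $C$ with $N \cdot C < 0$.
\end{lem}

\begin{proof}
Set $b = \dim g(\Supp N)$. Cut $Y$ by the preimages of $b$ general affine hyperplane sections of $Z$ and by $\dim Y - 2 - b$ general hyperplanes. We obtain a normal surface $S$, each component of which maps birationally onto its image. The divisor $N|_{S}$ is non-zero and is contracted to finitely many points, so $(N|_{S})^{2} < 0$. Thus $N \cdot (E \cap S) < 0$ for some component $E$ of $N$. This component satisfies $\dim g(E) = b$, and $E \cap S$ is a disjoint union of test curves on $E$.
\end{proof}

\section{Covariant Bundles} \label{covariantsection}

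In this section we isolate the structure shared by differential operators and jet differentials. We then bound the degree of their divisors on test curves.

\subsection{Definition}

\begin{defn}
A \emph{covariant bundle} $\mathcal{V}$ assigns a vector bundle $\mathcal{V}(U,B)$ to each $n$-dimensional log smooth pair $(U,B)$ with $B$ reduced, algebraic or analytic, together with
\begin{enumerate}
\item a finite filtration of $\mathcal{V}(U,B)$ by subbundles, and
\item an embedding of each graded piece as a subbundle of some $\Omega^{1}_{U}(\log B)^{\otimes m}$ with $m \geq 0$.
\end{enumerate}
These data are required to be compatible with analytification and with local isomorphisms of pairs.
\end{defn}

\begin{exmple} \label{operatorbundle}
The assignment
\begin{equation*}
\mathcal{V}(U,B) = \mathcal{D}^{r}_{U}(\log B) \otimes \Omega^{n}_{U}(\log B)^{\otimes r}
\end{equation*}
is a covariant bundle, where the tensor product uses the left module structure. Indeed, contraction identifies $T_{U}(-\log B) \otimes \Omega^{n}_{U}(\log B)$ with $\Omega^{n-1}_{U}(\log B)$. So the order filtration has graded pieces
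\begin{equation*}
\Sym^{j}\left(\Omega^{n-1}_{U}(\log B)\right) \otimes \Omega^{n}_{U}(\log B)^{\otimes (r-j)}, \qquad 0 \leq j \leq r.
\end{equation*}
In characteristic zero these are natural direct summands of tensor powers of $\Omega^{1}_{U}(\log B)$.
\end{exmple}

\begin{exmple} \label{jetbundle}
The logarithmic jet differentials of order $k$ and weight $m$ form a covariant bundle (\cite{gg80}, \cite{dl01}). If $B = \{x_{1} \cdots x_{p} = 0\}$, they are the polynomials of weight $m$ in $d^{j}\log x_{i}$ for $i \leq p$ and $d^{j}x_{i}$ for $i > p$, where $1 \leq j \leq k$ and $d^{j}$ has weight $j$. The Green--Griffiths filtration has graded pieces
\begin{equation*}
\Sym^{l_{1}}\Omega^{1}_{U}(\log B) \otimes \cdots \otimes \Sym^{l_{k}}\Omega^{1}_{U}(\log B), \qquad l_{1} + 2l_{2} + \cdots + kl_{k} = m.
\end{equation*}
\end{exmple}

Fix a covariant bundle $\mathcal{V}$. Its space of rational sections depends only on the function field. Let $\sigma$ be a non-zero rational section, let $Y$ be a normal model of the function field, and let $B$ be a reduced divisor on $Y$. We define
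\begin{equation*}
\dv_{Y,B}(\sigma)
\end{equation*}
to be the divisor of zeros and poles of $\sigma$ as a section of $\mathcal{V}$ on the log smooth locus of $(Y,B)$. Its coefficient along $\Gamma$ is the least order along $\Gamma$ of the coordinates of $\sigma$ in a local basis. This coefficient depends only on $\ord_{\Gamma}$ and on whether $\Gamma \subset B$. In particular, $\dv_{Y,B}(\sigma)$ is compatible with pushing forward the pair along a birational contraction.

\begin{constr} \label{leadingterm}
Let $(U,B)$ be log smooth, let $E$ be a component of $B$, and set $B_{E} = (B-E)|_{E}$. Applying the residue sequence
\begin{equation*}
0 \to \Omega^{1}_{E}(\log B_{E}) \to \Omega^{1}_{U}(\log B)|_{E} \to \mathcal{O}_{E} \to 0
\end{equation*}
to each factor in turn, we filter $\Omega^{1}_{U}(\log B)^{\otimes m}|_{E}$ by subbundles. Each graded piece has the form $\Omega^{1}_{E}(\log B_{E})^{\otimes j}$.

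Let $s$ be a non-zero meromorphic section of $\mathcal{V}(U,B)|_{E}$. Take the smallest step of the filtration of $\mathcal{V}$ that contains $s$ and project to the graded piece. This gives a non-zero meromorphic section of some $\Omega^{1}_{U}(\log B)^{\otimes m}|_{E}$. Repeat the operation with the filtration just described. The result is a non-zero meromorphic section $\lt(s)$ of some $(\Omega^{1}_{E})^{\otimes j}$, which we call the \emph{leading term} of $s$.

The construction commutes with local isomorphisms and with multiplication by meromorphic functions. Since both filtrations are by subbundles, $\lt(s)$ is a holomorphic section of $\Omega^{1}_{E}(\log B_{E})^{\otimes j}$ whenever $s$ is holomorphic.
\end{constr}

\subsection{Degrees on Test Curves}

We first bound the zeros of a tensor on a log Fano or log Calabi--Yau fibration.

\begin{defn} \label{vanishingdefn}
Let $E$ be a normal variety and let $\Theta$ be a divisor with coefficients in $\{1 - 1/k \, | \, k \geq 1\} \cup \{1\}$. Let $M$ be a $\mathbb{Q}$-divisor, not necessarily effective. A rational section $\tau$ of $(\Omega^{1}_{E})^{\otimes j}$ \emph{vanishes along $M$} on $(E,\Theta)$ if the following holds at a general point of every prime divisor $\Gamma = \{t = 0\}$.
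\begin{enumerate}
\item If $\mult_{\Gamma}\Theta = 1$, then $\tau$ has order at least $\mult_{\Gamma}M$ as a section of $\Omega^{1}_{E}(\log \Gamma)^{\otimes j}$.
\item If $\mult_{\Gamma}\Theta = 1-1/k$, then the pullback of $\tau$ under $t = u^{k}$ has order at least $k \cdot \mult_{\Gamma}M$ along $\{u=0\}$ as a section of $(\Omega^{1})^{\otimes j}$.
\end{enumerate}
\end{defn}

\begin{lem} \label{tensorbound}
Let $(E,\Theta)$ be a log canonical pair with coefficients as in Definition \ref{vanishingdefn} such that $-(K_{E}+\Theta)$ is semiample. Let $g: E \to Z$ be a projective morphism to an affine variety with $\dim g(E) < \dim E$. If a non-zero rational section $\tau$ of $(\Omega^{1}_{E})^{\otimes j}$ vanishes along a $\mathbb{Q}$-Cartier divisor $M$, then $M \cdot C \leq 0$ for a test curve $C$.
\end{lem}

\begin{proof}
We may assume that $g$ is surjective. We begin by constructing a projective pair to which Theorem \ref{cptheorem} applies. For a sufficiently divisible $m$, let $H$ be a general member of a base point free subsystem of $|-m(K_{E}+\Theta)|$. Set $\Theta' = \Theta + \frac{1}{m}H$. Then $(E,\Theta')$ is log canonical, $K_{E}+\Theta' \sim_{\mathbb{Q}} 0$, and $H$ has no component in common with $\Theta$.

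Let $\overline{Z}$ be a projective closure of $Z$. Choose a smooth projective variety $V$ and a morphism $h: V \to \overline{Z}$ such that $h^{-1}(Z) \to Z$ factors through a log resolution $\mu: h^{-1}(Z) \to E$ of $(E,\Theta')$. Let $\Lambda_{0}$ be the closure of the sum of the strict transform of $\Theta'$ and the reduced $\mu$-exceptional divisor. We may arrange that $\Lambda_{0}$ has simple normal crossing support. Since $(E,\Theta')$ is log canonical,
\begin{equation*}
K_{V} + \Lambda_{0} \sim_{\mathbb{Q}} R + R',
\end{equation*}
where $R$ is the closure of an effective $\mu$-exceptional divisor and $R'$ lies over $\overline{Z} \setminus Z$.

Choose a very ample divisor $A$ on $\overline{Z}$ such that $R' + h^{*}A$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. For a general $A' \in |2A|$ set $\Lambda = \Lambda_{0} + \frac{1}{2}h^{*}A'$. (If $Z$ is a point, set $\Lambda = \Lambda_{0}$.) By Bertini's theorem $\Lambda$ has simple normal crossing support and coefficients in $[0,1]$. Moreover $K_{V}+\Lambda$ is pseudo-effective.

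A test curve $C$ lies in the smooth open subset of $E$ over which $\mu$ is an isomorphism. We may therefore view it as a curve on $V$, and its class $\gamma$ is movable. It is disjoint from the $\mu$-exceptional divisors, from the divisors over $\overline{Z} \setminus Z$, and from $h^{*}A'$. Hence $(K_{V}+\Lambda) \cdot \gamma = 0$.

Let $\rho: \widetilde{V} \to V$ be the Kawamata cover and set $\mathcal{E} = (\rho^{*}\Omega^{1}(V,\Lambda))^{\otimes j}$. Let $T$ be the divisor of $\rho^{*}\tau$ as a rational section of $\mathcal{E}$, so that $\mathcal{O}(T)$ is a saturated subsheaf of $\mathcal{E}$. We have $c_{1}(\mathcal{E}) \cdot \rho^{*}\gamma = 0$. Theorem \ref{cptheorem}, applied to $\mathcal{E}/\mathcal{O}(T)$, gives
\begin{equation} \label{degreebound}
\rho_{*}T \cdot \gamma = T \cdot \rho^{*}\gamma \leq 0.
\end{equation}

Finally we compare $T$ with $M$. Let $\Gamma$ be a prime divisor on $E$, and let $\widetilde{\Gamma}$ be a divisor on $\widetilde{V}$ over its strict transform, with ramification index $e$. We claim that $\mult_{\widetilde{\Gamma}}T \geq e \cdot \mult_{\Gamma}M$. There are three cases.
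\begin{itemize}
\item If $\mult_{\Gamma}\Theta = 1$, then $dt/t$ pulls back to $e \, dw/w$.
\item If $\mult_{\Gamma}\Theta = 1-1/k$ with $k>1$, then $k$ divides $e$. Locally $\rho$ factors through $u = w^{e/k}$, and $du$ pulls back to $\frac{e}{k}w^{e/k}dw/w$.
\item If $\mult_{\Gamma}\Theta = 0$, then $dt$ pulls back to $ew^{e}dw/w$.
\end{itemize}
In each case \eqref{orbifoldbasis} shows that the local basis used in Definition \ref{vanishingdefn} pulls back to sections of $\rho^{*}\Omega^{1}(V,\Lambda)$. This proves the claim. Every prime divisor on $V$ that does not come from a divisor on $E$ has degree zero on $\gamma$. Since $\gamma$ is movable, we obtain $\deg(\rho) \, M \cdot C \leq \rho_{*}T \cdot \gamma$. We conclude by \eqref{degreebound}.
\end{proof}

\begin{prop} \label{keyprop}
Let $(Y,B)$ be a $\mathbb{Q}$-factorial dlt pair with $B$ reduced and $-(K_{Y}+B)$ semiample. Let $g: Y \to Z$ be a projective morphism to an affine variety and let $E$ be a component of $B$ with $\dim g(E) < \dim E$. Then for every non-zero rational section $\sigma$ of a covariant bundle and every test curve $C$ on $E$ we have
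\begin{equation*}
\dv_{Y,B}(\sigma) \cdot C \leq 0.
\end{equation*}
\end{prop}

\begin{proof}
Multiplying $\sigma$ by a rational function does not change the intersection number. So we may assume that $E$ is not a component of $D = \dv_{Y,B}(\sigma)$. Then $\sigma$ restricts to a non-zero rational section along $E$. Let $\tau = \lt(\sigma|_{E})$ and let $\Theta$ be as in Lemma \ref{adjunction}. By Lemma \ref{tensorbound} it suffices to show that $\tau$ vanishes along $D|_{E}$ on $(E,\Theta)$.

We work near a general point of a prime divisor $\Gamma \subset E$. In case (2) of Lemma \ref{adjunction}, let $q: \widetilde{Y} \to Y$ be the cover given there. In case (1), let $q$ be the identity and set $k=1$. Write $\widetilde{B}$, $\widetilde{E}$ and $\widetilde{\Gamma}$ for the reduced preimages of $B$, $E$ and $\Gamma$. The pair $(\widetilde{Y},\widetilde{B})$ is log smooth, and $q$ is a local isomorphism of pairs away from $\widetilde{\Gamma}$.

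Since $\widetilde{Y}$ is smooth, the integral divisor $q^{*}D$ has a local meromorphic equation $\phi$. The section $\phi^{-1}q^{*}\sigma$ of $\mathcal{V}(\widetilde{Y},\widetilde{B})$ is holomorphic outside a subset of codimension $2$, hence holomorphic everywhere. Restrict it to $\widetilde{E}$ and take the leading term. By Construction \ref{leadingterm},
\begin{equation*}
(\phi|_{\widetilde{E}})^{-1} \, q^{*}\tau
\end{equation*}
is a holomorphic section of $\Omega^{1}_{\widetilde{E}}(\log \widetilde{\Gamma})^{\otimes j}$ in case (1) and of $(\Omega^{1}_{\widetilde{E}})^{\otimes j}$ in case (2). The order of $\phi|_{\widetilde{E}}$ along $\widetilde{\Gamma}$ is $k \cdot \mult_{\Gamma}(D|_{E})$. This is the condition of Definition \ref{vanishingdefn}.
\end{proof}

\section{Extension to a Resolution} \label{extensionsection}

Theorems \ref{maintheorem} and \ref{jettheorem} both follow from the next result.

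\begin{thrm} \label{extension}
Let $(X,B)$ be a log canonical pair with $B$ reduced, and let $\pi: W \to X$ and $B_{W}$ be as in Theorem \ref{jettheorem}. Let $\sigma$ be a non-zero rational section of a covariant bundle and let $L$ be a $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor on $X$. If $\dv_{X,B}(\sigma) \geq L$, then
\begin{equation*}
\dv_{W,B_{W}}(\sigma) \geq \pi^{*}L.
\end{equation*}
\end{thrm}

\begin{proof}
We may assume that $X$ is affine. We have
\begin{equation} \label{discrepancyformula}
K_{W} + B_{W} = \pi^{*}(K_{X}+B) + \sum_{E \textrm{ exceptional}} A_{X,B}(E) E,
\end{equation}
and the last sum is effective. By \cite{birkar12} Theorem 1.8, a $(K_{W}+B_{W})$-minimal model program over $X$ with scaling of an ample divisor terminates and contracts this sum. Thus there is a finite sequence of flips and divisorial contractions
\begin{equation*}
(W,B_{W}) = (Y_{0},B_{0}) \dashrightarrow (Y_{1},B_{1}) \dashrightarrow \cdots \dashrightarrow (Y_{\ell},B_{\ell})
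\end{equation*}
of $\mathbb{Q}$-factorial dlt pairs, with projective morphisms $\pi_{i}: Y_{i} \to X$, such that $K_{Y_{\ell}} + B_{\ell} = \pi_{\ell}^{*}(K_{X}+B)$. Every $\pi_{i}$-exceptional divisor is a component of $B_{i}$. Set
\begin{equation*}
G_{i} = \dv_{Y_{i},B_{i}}(\sigma) - \pi_{i}^{*}L.
\end{equation*}
Then $G_{i+1}$ is the pushforward of $G_{i}$, and $\pi_{i*}G_{i} \geq 0$. We prove that $G_{i} \geq 0$ by descending induction on $i$.

Write $G_{\ell} = G^{+} - N$, where $G^{+}$ and $N$ are effective and have no common component. Then $N$ is $\pi_{\ell}$-exceptional. Suppose that $N \neq 0$. Lemma \ref{negativity} gives a component $E$ of $N$ and a test curve $C$ on $E$ with $N \cdot C < 0$. Since $G^{+}$ does not contain $E$ and $C$ is contracted by $\pi_{\ell}$,
\begin{equation*}
\dv_{Y_{\ell},B_{\ell}}(\sigma) \cdot C = G^{+} \cdot C - N \cdot C > 0.
\end{equation*}
But $-(K_{Y_{\ell}}+B_{\ell})$ is semiample, being pulled back from an affine variety. This contradicts Proposition \ref{keyprop}, so $G_{\ell} \geq 0$.

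Now suppose that $G_{i+1} \geq 0$. If $Y_{i} \dashrightarrow Y_{i+1}$ is a flip, it is an isomorphism in codimension $1$ and so $G_{i} \geq 0$. Otherwise it is a morphism $g$ contracting a single prime divisor $E \subset B_{i}$. We can write $G_{i} = G' + cE$, where $G'$ is effective and does not contain $E$.

Restrict to the preimage of an affine open subset of $Y_{i+1}$ that meets $g(E)$. There $-(K_{Y_{i}}+B_{i})$ is ample. For a test curve $C$ on $E$, Proposition \ref{keyprop} gives
\begin{equation*}
c \, (E \cdot C) \leq G_{i} \cdot C = \dv_{Y_{i},B_{i}}(\sigma) \cdot C \leq 0.
\end{equation*}
Since $E \cdot C < 0$ by Lemma \ref{negativity}, we find $c \geq 0$. Thus $G_{i} \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jettheorem}:]
Apply Theorem \ref{extension} to the bundle of Example \ref{jetbundle} with $L = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}:]
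We may assume that $Pf \neq 0$. Choose a log resolution $\pi: W \to X$ and a simple normal crossing divisor $\sum E_{i}$ on $W$ that contains $B_{W}$ and the supports of the divisors of $f$ and $Pf$. We first show that
\begin{equation} \label{divisorialcase}
\ord_{E_{i}}(Pf) \geq \ord_{E_{i}}(f) - rA_{X,B}(E_{i})
\end{equation}
for every $i$. If $E_{i}$ is not exceptional, this is \eqref{codimone}.

For the exceptional divisors, fix a non-zero rational $n$-form $\omega$ and use it to define the canonical divisor of every model. Consider the rational section $\sigma = P \otimes \omega^{\otimes r}$ of the covariant bundle of Example \ref{operatorbundle}. Write $\dv_{W,B_{W}}(P)$ for the divisor of $P$ as a rational section of $\mathcal{D}^{r}_{W}(\log B_{W})$. Then
\begin{equation*}
\dv_{W,B_{W}}(\sigma) = \dv_{W,B_{W}}(P) + r(K_{W}+B_{W}).
\end{equation*}
The same formula holds on $X$, where the divisor of $P$ is effective. So Theorem \ref{extension} applies with $L = r(K_{X}+B)$. Together with \eqref{discrepancyformula} it gives
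\begin{equation*}
\dv_{W,B_{W}}(P) \geq -r \sum_{E \textrm{ exceptional}} A_{X,B}(E)E.
\end{equation*}

Let $E$ be exceptional, with local equation $x$, and let $a$ be its coefficient in $\dv_{W,B_{W}}(P)$. Then $x^{-a}P$ is a section of $\mathcal{D}^{r}_{W}(\log B_{W})$ near the generic point of $E$. Since $E \subset B_{W}$, \eqref{codimone} shows that
\begin{equation*}
\ord_{E}(Pf) \geq \ord_{E}(f) + a \geq \ord_{E}(f) - rA_{X,B}(E).
\end{equation*}
This proves \eqref{divisorialcase}.

Now let $v \in \Val(X)$ be arbitrary. The divisor of $Pf/f$ on $W$ is supported on $\sum E_{i}$. Using \eqref{divisorialcase} and then \eqref{retraction}, we obtain
\begin{align*}
v(Pf) - v(f) & = \sum_{i} v(E_{i}) \, \ord_{E_{i}}(Pf/f) \\
& \geq -r \sum_{i} v(E_{i}) A_{X,B}(E_{i}) \geq -rA_{X,B}(v). \qedhere
\end{align*}
\end{proof}

\subsection{Varieties of klt Type}

For a normal variety $X$ with resolution $W$, the log discrepancy of \cite{dfh09} and \cite{bdffu15} is
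\begin{equation*}
A_{X}(v) = A_{W}(v) + v(K_{W}) - \lim_{m \to \infty} \frac{1}{m} v(\mathcal{O}_{X}(-mK_{X})).
\end{equation*}
Here $K_{X}$ is the pushforward of $K_{W}$, and $\mathcal{O}_{X}(-mK_{X})$ is viewed as a fractional ideal.

\begin{proof}[Proof of Corollary \ref{klttype}:]
Choose $\Delta$ such that $(X,\Delta)$ is klt. By \cite{bchm10} the algebra $\bigoplus_{m \geq 0} \mathcal{O}_{X}(-mK_{X})$ is finitely generated. By \cite{km98} Lemma 6.2 its relative Proj is a small modification $X' \to X$ on which $-K_{X'}$ is $\mathbb{Q}$-Cartier and relatively ample. For sufficiently divisible $m$ we have $\mathcal{O}_{X}(-mK_{X}) \cdot \mathcal{O}_{X'} = \mathcal{O}_{X'}(-mK_{X'})$, and so $A_{X} = A_{X'}$.

The strict transform of $\Delta$ defines a crepant klt pair on $X'$, so $X'$ is klt. Since the modification is small, $P$ is regular in codimension $1$ on $X'$, and hence on its smooth locus. Now apply Theorem \ref{maintheorem} to $(X',0)$.
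\end{proof}

\subsection{Multiplier Ideals}

On an affine klt variety, a regular function $g$ belongs to $\mathcal{J}(\mathfrak{a}^{c})$ exactly when
\begin{equation*}
\ord_{E}(g) + A_{X}(E) > c \cdot \ord_{E}(\mathfrak{a})
\end{equation*}
for every prime divisor $E$ over $X$.

\begin{proof}[Proof of Corollary \ref{multipliercor}:]
(1) We may assume that $Pf \neq 0$. Pull the integral back to a log resolution on which the divisor of $Pf/f$ and the exceptional divisor together have simple normal crossing support. It converges locally if $c \cdot \ord_{E}(Pf/f) + A_{X}(E) > 0$ for every prime divisor $E$ on this resolution. By Theorem \ref{maintheorem} the left side is at least $(1-cr)A_{X}(E)$, which is positive.

(2) Let $f \in \mathfrak{a}$. Since $\ord_{E}(Pf) \geq 0$, Theorem \ref{maintheorem} gives
\begin{equation*}
r \left( \ord_{E}(Pf) + A_{X}(E) \right) \geq \ord_{E}(Pf) + rA_{X}(E) \geq \ord_{E}(\mathfrak{a}).
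\end{equation*}
The left side is positive and $cr<1$, so $Pf \in \mathcal{J}(\mathfrak{a}^{c})$.

(3) Let $f \in \mathcal{J}(\mathfrak{a}^{c})$. In the same way,
\begin{equation*}
(r+1) \left( \ord_{E}(Pf) + A_{X}(E) \right) \geq \ord_{E}(f) + A_{X}(E) > c \cdot \ord_{E}(\mathfrak{a}). \qedhere
\end{equation*}
\end{proof}

\section{Examples} \label{examplessection}

We finish with examples showing that the constants and hypotheses above are needed.

\subsection{Differential Operators}

\begin{exmple} \label{sharpexample}
On $\mathbb{A}^{n}$ take $P = (\partial/\partial x_{1})^{r}$ and $f = x_{1}^{r}$. Let $v$ be the monomial valuation with weights $(1,\epsilon,\ldots,\epsilon)$. Then
\begin{equation*}
v(Pf) - v(f) = -r \qquad \textrm{and} \qquad A_{\mathbb{A}^{n}}(v) = 1 + (n-1)\epsilon.
\end{equation*}
Letting $\epsilon \to 0$, we see that the coefficient $r$ in Theorem \ref{maintheorem} cannot be lowered, even for valuations centered at a closed point. Since $Pf/f = r! \, x_{1}^{-r}$, the range $c < 1/r$ in Corollary \ref{multipliercor} (1) is also optimal. Taking $\mathfrak{a} = (f)$ shows the same for (2).
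\end{exmple}

\subsection{Jet Differentials}

\begin{exmple}[cf.~\cite{gkk10}]
Poles do occur in Theorem \ref{jettheorem}, even for canonical singularities with $B = 0$. Let $X$ be the quotient of $\mathbb{A}^{2}$, with coordinates $u_{1},u_{2}$, by $\pm 1$. The symmetric differential $(du_{1})^{2}$ descends to the smooth locus of $X$. On a chart of the minimal resolution, $x = u_{1}^{2}$ is an equation of the exceptional curve and
\begin{equation*}
(du_{1})^{2} = \frac{(dx)^{2}}{4x} = \frac{x}{4} \left( \frac{dx}{x} \right)^{2}.
\end{equation*}
This differential is logarithmic but not regular.
\end{exmple}

\begin{exmple}
Theorem \ref{jettheorem} fails without the log canonical hypothesis. Let $C$ be a smooth projective curve of genus at least $2$ and let $W$ be the total space of $T_{C}$. Let $W \to X$ be the contraction of the zero section $E$. Write a tangent vector locally as $x \, \partial/\partial z$. The expression $dz/x$ does not depend on the coordinate $z$, so it defines a regular $1$-form on $W \setminus E$, the smooth locus of $X$. It is not a section of $\Omega^{1}_{W}(\log E)$. Here $A_{X}(E) = -1$.
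\end{exmple}

\begin{thebibliography}{BdFFU15}

\bibitem[BCHM10]{bchm10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BdFFU15]{bdffu15} S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417, 2015, 29--51.

\bibitem[BDPP13]{bdpp13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BGG72]{bgg72} I.~N.~Bernstein, I.~M.~Gelfand, and S.~I.~Gelfand, \emph{Differential operators on a cubic cone}, Russian Math. Surveys \textbf{27} (1972), 169--174.

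\bibitem[Bir12]{birkar12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[CP19]{cp19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[dFH09]{dfh09} T.~de Fernex and C.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[DL01]{dl01} G.~Dethloff and S.~Lu, \emph{Logarithmic jet bundles and applications}, Osaka J. Math. \textbf{38} (2001), 185--237.

\bibitem[GG80]{gg80} M.~Green and P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem[GKK10]{gkk10} D.~Greb, S.~Kebekus, and S.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

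\bibitem[GKKP11]{gkkp11} D.~Greb, S.~Kebekus, S.~Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[Hsi15]{hsiao15} J.-C.~Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015).

\bibitem[JM12]{jm12} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[K$^{+}$92]{k92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kim26]{kim26} D.~Kim, \emph{On constructibility of klt type varieties and simple $D$-module}, arXiv:2610.08334 (2026).

\bibitem[KM98]{km98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

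\bibitem[Kol13]{kollar13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[Mal21]{mallory21} D.~Mallory, \emph{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity}, Algebra Number Theory \textbf{15} (2021), 2019--2036.

\end{thebibliography}

\end{document}
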